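\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Half-integrality of slopes and its failure]{Half-integrality and its failure for slopes of Drinfeld cuspforms of level $\Gamma_1(\frn\wp^r)$}
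\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattori proved that the finite slopes of $U_t$ on Drinfeld cuspforms of level $\Gamma_1(t^r)$ and weight $k$ lie in $\frac12\bZ$ and do not exceed $k-2$. We extend both assertions to $U_\wp$ in level $\Gamma_1(\frn\wp^r)$ whenever $\frn\wp$ has at most two distinct roots, and we show that three roots can already violate the bound. For general levels, we prove that every positive rational number is a slope. This happens in weight three for each fixed even $q\geq 4$, and in any prescribed weight $k\geq 3$ in large characteristic, even with trivial tame level.
\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime number $p$, and put $A=\bF_q[t]$, $F=\bF_q(t)$ and $F_\infty=\bF_q((1/t))$. Take a monic irreducible $\wp\in A$, a monic $\frn\in A$ prime to $\wp$, and integers $k\geq 2$ and $r\geq 1$. We write $\Gamma_1(\frn\wp^r)$ for the group of matrices in $\SL_2(A)$ which are upper unitriangular modulo $\frn\wp^r$, and $S_k(\Gamma_1(\frn\wp^r))$ for the space of rank two Drinfeld cuspforms of this level and weight $k$. On this space we have the operator
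\[
(U_\wp f)(z)=\frac{1}{\wp}\sum_{\deg b<\deg\wp}f\left(\frac{z+b}{\wp}\right).
\]
Its slopes are the $\wp$-adic valuations of its eigenvalues, where $\wp$ has valuation one.

For $\frn=1$ and $\wp=t$, Hattori \cite[Theorem 1.1]{HaHI} proved that every finite slope lies in $\frac12\bZ$, is an integer if $q$ is odd, and is at most $k-2$. The question arises whether half-integrality and this bound, or at least some weaker form of them, hold in every level. Our first theorem enlarges the range of levels in which they hold, and shows that the number of roots it allows is optimal. Roots are always taken in $\overline{\bF}_q$.

\begin{thm}[Theorems \ref{ThmTwo} and \ref{ThmThree}]\label{ThmA}\
\begin{enumerate}
\item If $\frn\wp$ has at most two distinct roots, then each finite slope $\alpha$ of $U_\wp$ on $S_k(\Gamma_1(\frn\wp^r))$ satisfies $\alpha\in\frac12\bZ$ and $\alpha\leq k-2$.
\item Let $p\geq 5$. Suppose that $\frn\wp$ has distinct roots $\zeta,\zeta_1,\zeta_2$ with $\wp(\zeta)=0$ and $(\zeta_1-\zeta)/(\zeta_2-\zeta)\in\bF_p$. Then $2$ is a slope of $U_\wp$ on $S_3(\Gamma_1(\frn\wp^r))$.
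\end{enumerate}
\end{thm}

Part (1) covers the levels $t^r(t-c)^{r'}$, and $\wp^r$ with $\deg\wp\leq2$, for every $q$. Neither conclusion can be sharpened in this generality, even for odd $q$ (Remark \ref{RmkSharp}). If $q=p\geq5$ and $\frn\wp$ splits over $\bF_q$, the two parts give a classification: the conclusions of (1) hold in all weights if and only if $\frn\wp$ has at most two distinct roots.

Our second theorem answers the question for general levels. Even in a fixed weight, neither the size of a slope nor its denominator is restricted.

\begin{thm}[Theorems \ref{ThmEven} and \ref{ThmLarge}]\label{ThmB}
Let $\alpha$ be any positive rational number.
\begin{enumerate}
\item For every even $q\geq4$, there is an $\frn$ prime to $t$ such that $\alpha$ is a slope of $U_t$ on $S_3(\Gamma_1(\frn t^r))$.
\item For every $k\geq3$ there is a constant $C(k,\alpha)$ with the following property. Suppose that $p\geq C(k,\alpha)$, and that $\frn\wp$ vanishes on $\zeta+\bF_pc$ for a root $\zeta$ of $\wp$ and some $c\in\overline{\bF}_q^\times$. Then $\alpha$ is a slope of $U_\wp$ on $S_k(\Gamma_1(\frn\wp^r))$.
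\end{enumerate}
\end{thm}

Every $\wp$ admits an $\frn$ as in (2). For instance, one may take $\wp=t$ and $\frn=t^{p-1}-1$. When $q=p$, one may also take $\wp=t^p-t-1$ and $\frn=1$. We do not prove (1) for $q=2$ or for a fixed odd $q$, and we do not classify all the levels in which half-integrality holds.

Slopes in level $t$ were computed and bounded earlier by Bandini and Valentino \cite{BV}, and Hattori has since proved their periodicity in level $\Gamma_1(t^r)$ \cite{HaPer}. For elliptic cuspforms, Buzzard \cite{Buz} and Bergdall--Pollack \cite{BP} relate the integrality of slopes to ordinarity in small weights. The reduction to weight two below is in the same spirit. B\"ockle \cite{Boe} observed that the Hecke character of a Drinfeld eigenform can ramify at a prime of good non-ordinary reduction, which is the phenomenon behind our examples.

We now describe the proofs. By \cite[Theorem 1.1 (1)]{HaC}, the set of finite slopes does not depend on $r$, so we assume $r=1$ from now on. The argument of \cite{HaHI} starts from a matrix for $U_t$ which is a constant matrix times a diagonal one. For Theorem \ref{ThmA} (1), we instead factor $U_\wp$ as an intertwining operator times an Atkin--Lehner operator. We use the lattice attached to the midpoint of an edge of the tree at $\wp$, on which the latter is an isometry up to a scalar. An equivariant version of the symmetry of rank profiles in \cite{HaHI} then reduces the equality of the Newton and Hodge polygons to a statement in weight two.

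The other assertions are proved by constructing eigenforms with coefficients in a tensor product of standard representations evaluated at $t=t_1,\ldots,t_N$. Such coefficients come from Pellarin's vectorial modular forms (see \cite{PP}). When $N=q-1+2e$ and $2e<p$, a solution of the Bethe equations
\begin{equation}\label{EqnBethe}
\sum_{i=1}^N\frac{1}{w_j-t_i}=\sum_{l\neq j}\frac{2}{w_j-w_l}\qquad(j=1,\ldots,e)
\end{equation}
gives the Hecke eigenvalue $\prod_j\wp(w_j)$. These equations and the associated vectors are classical in the Gaudin model; see \cite{Fre}, and \cite{Var} for characteristic $p$. We set $k-2$ of the $t_i$ equal to $t$ and use the others as roots of the level. The main point is that these roots can be chosen so that a solution follows a prescribed formal curve to high order. In characteristic two we use an exterior algebra instead, and the number of parameters is then not limited by $q$. That construction was suggested by the loop algebra symmetry of spin chains at roots of unity \cite{FM}.

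\section{Harmonic cocycles and Hecke operators}

Let $\kappa=A/\wp A$ and let $\bF$ be its algebraic closure. We identify the completion $A_\wp$ with $\kappa[[\wp]]$ and let $\zeta\in\kappa$ be the class of $t$. By Galois conjugation, we may assume that this is the root $\zeta$ in Theorems \ref{ThmA} and \ref{ThmB}. Let $R$ be an algebraic closure of $\bF((\wp))=\bF((t-\zeta))$, with the valuation $v$ such that $v(\wp)=1$. Put $n=k-2$ and
\[
u_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\xi_b=\begin{pmatrix}\wp&b\\0&1\end{pmatrix},\quad
\eta_P=\begin{pmatrix}1&0\\0&P\end{pmatrix},\quad \eta=\eta_t.
\]

For an $\bF_p$-vector space $H$, let $C(H)$ be the space of finitely additive $H$-valued measures of total mass zero on $\bP^1(F_\infty)$. These are the same as harmonic cocycles on the Bruhat--Tits tree. If a submonoid of $\GL_2(F)$ acts on $H$, it acts on $C(H)$ by $(\delta\mu)(D)=\delta(\mu(\delta^{-1}D))$. Put $D_i=t^i\bF_q[[1/t]]$, and let $B_0$ be the upper triangular subgroup of $\SL_2(\bF_q)$. The following lemma is well known (cf.\ \cite{Tei,BGP}).

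\begin{lem}\label{LemExact}
For any $\bF_p[\SL_2(A)]$-module $H$, the map $\mu\mapsto\mu(D_0)$ identifies $C(H)^{\SL_2(A)}$ with
\begin{equation}\label{EqnSt}
\Big\{f\in H^{B_0}\ \Big|\ f+\sum_{b\in\bF_q}u_bsf=0\Big\}.
\end{equation}
For $\Gamma$ of finite index in $\GL_2(A)$, the functor $H\mapsto C(H)^\Gamma$ is exact and commutes with extension of scalars.
\end{lem}
\begin{proof}
The edges corresponding to $D_0,D_1,\ldots$ form a fundamental domain for $\SL_2(A)$ \cite[II.1.6]{Se}. Harmonicity at the first vertex is the relation in (\ref{EqnSt}). At the other vertices it reads
\begin{equation}\label{EqnRay}
\mu(D_i)=\sum_{b\in\bF_q}u_{bt^i}\mu(D_{i-1})\qquad(i\geq1),
\end{equation}
which determines a vector fixed by the stabilizer of $D_i$. The space (\ref{EqnSt}) is $\Hom_{\SL_2(\bF_q)}(\mathrm{St},H)$ for the Steinberg module $\mathrm{St}$, which is projective. The last assertion follows from this and Shapiro's lemma, as $[\GL_2(A):\SL_2(A)]$ is prime to $p$.
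\end{proof}

Let $V_n$ be the dual of the space of homogeneous polynomials of degree $n$ on column vectors. Equivalently, $V_n$ consists of the symmetric tensors in the $n$-th tensor power of the standard representation. Teitelbaum's residue isomorphism (\cite[Theorem 16]{Tei}, see also \cite[\S\S2--3]{HaC}) identifies $S_k(\Gamma_1(\frn\wp))$ with a scalar extension of $C(V_n(A))^{\Gamma_1(\frn\wp)}$, and $U_\wp$ with
\[
U=\sum_{\deg b<\deg\wp}\xi_b.
\]

For monic $P\in A$, let $T_P=\sum\delta$, where $\delta$ runs over the matrices in $M_2(A)$ of determinant $P$ modulo right multiplication by $\SL_2(A)$. This operator acts on $C(H)^{\SL_2(A)}$ whenever the monoid $M_2(A)$ acts on $H$. Since $q=0$ in $H$, the usual Hecke relations become $T_PT_{P'}=T_{PP'}$. We have $T_\wp=U+\eta_\wp$. From $\mu(D_{-1})=-s\mu(D_0)$ and (\ref{EqnRay}) we obtain
\begin{equation}\label{EqnTt}
(T_t\mu)(D_0)=\sum_{b\in\bF_q}u_b(1-s)\eta\,\mu(D_0).
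\end{equation}

On a rational representation of the algebraic group $\SL_2$ over $R$, we write $u(b)=\sum_ib^iE^{(i)}$ and $\bar u(b)$ for the upper and lower unipotent one-parameter subgroups, and put $E=E^{(1)}$.

\begin{lem}\label{LemRational}
Let $f$ be a vector of weight $q-1$ in a rational representation of $\SL_2$.
\begin{enumerate}
\item If $u(b)f=f$, then $f$ satisfies the conditions in (\ref{EqnSt}).
\item If $u(b)f$ has degree less than $q$ in $b$, then $\sum_{b\in\bF_q}u_b(1-s)f=E^{(q-1)}sf$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the vector $f$ generates a quotient of the Weyl module of highest weight $q-1$, which is the Steinberg module \cite[II.2.13, II.3.18]{Jan}. The vector $f+\sum u_bsf$ is fixed by $\SL_2(\bF_q)$ and hence vanishes. For (2), the identity $u(b)s=\bar u(b^{-1})\diag(b,b^{-1})u(-b^{-1})$ shows that $u(b)sf$ has degree at most $2q-2$, and that its coefficient of $b^{2q-2}$ is $E^{(q-1)}f$. Now $\sum_{b\in\bF_q}b^i$ is $-1$ if $i$ is a positive multiple of $q-1$, and is zero otherwise. This gives (2).
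\end{proof}

For $t_1,\ldots,t_N\in R$, let $Y(t_1,\ldots,t_N)=(R^2)^{\otimes N}$, where $M_2(A)$ acts on the $i$-th factor through $t\mapsto t_i$. The algebraic group $\SL_2$ acts diagonally, and the two actions agree on $\SL_2(\bF_q)$. We identify
\[
Y(t_1,\ldots,t_N)=R[\ep_1,\ldots,\ep_N]/(\ep_1^2,\ldots,\ep_N^2),
\]
where $1,\ep_i$ is the standard basis of the $i$-th factor. Then the part of degree $e$ has weight $N-2e$, and $\eta$ is the algebra endomorphism $\ep_i\mapsto t_i\ep_i$. Put $\ep=\sum_i\ep_i$ and $\ep_J=\prod_{i\in J}\ep_i$.

\begin{lem}\label{LemLevel}
Suppose that $t_1=\cdots=t_n=t$ and that $t_{n+1},\ldots,t_N\in\bF$ are roots of $\frn\wp$. Let $\lambda\neq0$ be an eigenvalue of $T_\wp$ on $C(H)^{\SL_2(A)}$, where
\[
H=V_n(R)\otimes Y(t_{n+1},\ldots,t_N)\subseteq Y(t_1,\ldots,t_N).
\]
Then $v(\lambda)$ is a slope of $U_\wp$ on $S_k(\Gamma_1(\frn\wp))$.
\end{lem}
\begin{proof}
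Let $\mu$ be an eigenvector and put $\mu'=U\mu=\lambda\mu-\eta_\wp\mu$. Since $\xi_b\eta_\wp=\wp u_b$, we have $U\eta_\wp\mu=0$, so that $U\mu'=\lambda\mu'$. By (\ref{EqnRay}), the vector $\mu(D_i)$ is the sum over $\bF_q^i$ of a polynomial of degree at most $N$, and thus vanishes for large $i$. If $\mu'=0$, then $\mu(D_0)=\lambda^{-i}\eta_\wp^i\mu(\wp^iD_0)=0$, a contradiction. Hence $\lambda$ is an eigenvalue of $U$ on $C(H)^{\Gamma_1(\frn\wp)}$.

The space $Y(t_{n+1},\ldots,t_N)$ has a full flag stable under $\Gamma_1(\frn\wp)$ and the $\xi_b$. On each graded piece the group acts trivially, and all the $\xi_b$ act by one element of $\bF$. So $\lambda$ is an eigenvalue of $U_\wp$ times an element of $\bF^\times$.
\end{proof}

\section{Hodge polygons and levels with at most two roots}\label{SecHodge}

Let $\cO=\bF[[\varpi]]$ with $\varpi^2=\wp$. For a map $\varphi:\cX\to\cY$ of finite free $\cO$-modules and an integer $c\geq0$, let $\Img_c\varphi\subseteq\cY/\varpi\cY$ be the image of $\{y\mid\varpi^cy\in\varphi(\cX)\}$, and let $\Ker_c\varphi\subseteq\cX/\varpi\cX$ be the image of $\varphi^{-1}(\varpi^{c+1}\cY)$. Both constructions commute with exact $\cO$-linear functors.

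\begin{lem}\label{LemNH}
Let $\varphi$ be an endomorphism of $\cX$ with $\Img_c\varphi\cap\Ker_c\varphi=0$ for all $c$. Then the eigenvalues and the elementary divisors of $\varphi$ have the same valuations.
\end{lem}
\begin{proof}
We expand in principal minors as in \cite[Theorem 2.6]{HaHI}. In a suitable basis, $\varphi$ has the matrix $Q\,\diag(\varpi^{c_1},\ldots,\varpi^{c_d})$ with $Q\in\GL_d(\cO)$ and $c_1\leq\cdots\leq c_d\leq\infty$. The coefficient of $x^l$ in $\det(1-x\varphi)$ has $\varpi$-adic order at least $c_1+\cdots+c_l$. If $c_l<c_{l+1}$ or $l=d$, then the leading $l\times l$ minor of $Q$ is a unit by the assumption, and equality holds. This determines the Newton polygon.
\end{proof}

Let $K=\GL_2(A_\wp)\supseteq G=\GL_2(\kappa)$. Let $B\subseteq G$ be the upper triangular subgroup and $I\subseteq K$ its preimage. For an $I$-module $H$, put
\[
\Ind H=\{f:K\to H\mid f(gh)=h^{-1}f(g)\text{ for }h\in I\}.
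\]
We regard a character $\chi$ of the diagonal torus of $G$ as a character of $I$, and write $\chi^s$ for its conjugate by $s$. For a polynomial representation $V$, there is a $K$-equivariant map
\[
S:\Ind(\chi^s\otimes V)\to\Ind(\chi\otimes V),\qquad (Sf)(g)=\sum_{b\in\kappa}u_bs\,f(gu_bs).
\]
Any other representatives of $A_\wp/\wp A_\wp$ give the same map. For trivial $V$ over $\bF$, we denote it by $S_\chi$.

Now let $V$ be a Jordan--H\"older factor of the algebraic representation $V_n$. It has a basis of weight vectors $v_j$, indexed by a subset $J$ of $\{0,\ldots,n\}$ stable under $j\mapsto n-j$, where $\diag(a,d)$ acts on $v_j$ by $\chi_j=a^jd^{n-j}$. The simple modules $V$ and $V^\vee\otimes\det^n$ have the same character. Hence $V$ has a perfect pairing $(\ ,\ )$ with multiplier $\det^n$, which is symmetric up to sign by Schur's lemma. Put
\[
\Lambda=\bigoplus_{j\in J}\cO\varpi^{-j}v_j=\diag(\varpi^{-1},1)V(\cO).
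\]
Conjugation by $\diag(\varpi,1)$ makes every element of $I$ integral and diagonal modulo $\varpi$. Thus $\Lambda$ is $I$-stable and $\Lambda/\varpi\Lambda=\bigoplus_j\chi_j$. Fix a character $\psi(\diag(a,d))=d^m$, and put $\cX=\Ind(\psi^s\otimes\Lambda)$ and $\cY=\Ind(\psi\otimes\Lambda)$. Since $(\psi\chi_j)^s=\psi^s\chi_{n-j}$, we have
\[
\cX/\varpi\cX=\bigoplus_{j\in J}\Ind(\psi\chi_j)^s,\qquad \cY/\varpi\cY=\bigoplus_{j\in J}\Ind(\psi\chi_j).
\]
Brackets denote classes in the Grothendieck group of $\bF[G]$-modules.

\begin{prop}\label{PropSym}
The map $\varphi=\varpi^nS$ sends $\cX$ into $\cY$, and $\Img_c\varphi$ is constant for $c\geq2n$. For each $c$, there are submodules $Z_j\subseteq\Ind(\psi\chi_j)$ and $Z_j'\subseteq\Ind(\psi\chi_j)^s$ such that
\[
\Img_c\varphi=\bigoplus_jZ_j,\qquad\Ker_c\varphi=\bigoplus_jZ_j',\qquad[Z_j]+[Z_j']=[\Ind(\psi\chi_j)^s].
\]
\end{prop}
\begin{proof}
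After restricting functions to $G$, the map $S$ is a scalar extension of an $\bF[G]$-linear map from $X=\Ind_B^G(\psi^s\otimes V(\bF))$ to $Y=\Ind_B^G(\psi\otimes V(\bF))$. Let $X^j$ and $Y^j$ be the submodules of functions with values in the span of the $v_i$ with $i\geq j$. By Gaussian elimination \cite[Lemma 2.3]{HaHI}, there are bases adapted to these filtrations in which $S$ is a subpermutation matrix. Multiplying each basis vector of filtration degree $j$ by $\varpi^{-j}$, we obtain bases of $\cX$ and $\cY$. Their reductions are the classes of the original vectors in the graded pieces. A nonzero entry of $S$ from degree $i$ to degree $j$ becomes the entry $\varpi^{n-i+j}$ of $\varphi$, and $0\leq n-i+j\leq2n$. This proves everything except the last equality. Explicitly, with $j'=c-j$, the module $Z_j$ is the image of $S(X^{n-j'})\cap Y^j$ in $Y^j/Y^{j+1}$, and $Z_j'$ is the image of $X^{n-j}\cap S^{-1}(Y^{j'+1})$ in $X^{n-j}/X^{n-j+1}$.

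For any integers $j,j'$, let $Q(j,j')$ be the image of $X^{n-j'}$ in $Y/Y^{j+1}$. Then
\begin{align*}
[Z_j]&=[Q(j,j')]-[Q(j-1,j')],\\
[\Ind(\psi\chi_j)^s]-[Z_j']&=[Q(j',j)]-[Q(j',j-1)].
\end{align*}
It remains to show $[Q(j,j')]=[Q(j',j)]$. The formula
\[
\langle f,f'\rangle=\sum_{g\in G/B}\det(g)^{m+n}(f(g),f'(g))
\]
defines a perfect pairing on $X\times Y$ with multiplier $\det^{m+n}$, under which $Y^{j+1}$ is the annihilator of $X^{n-j}$. Writing $g_1$ for the first column of $g$, we have
\[
\langle f,Sf'\rangle=\sum_{gB\neq g'B}\det(g_1,g_1')^m\,(gf(g),g'f'(g'))\qquad(f,f'\in X).
\]
This is symmetric up to sign, so it induces a perfect pairing between $Q(j',j)$ and $Q(j,j')$. A scalar matrix $a$ acts on both by $a^{m+n}$. Hence the adjoint of $g\in G$ is $\det(g)g^{-1}$, which is conjugate to $g$. The two modules therefore have the same Brauer character.
\end{proof}

In the rest of this section, we assume one of the following.
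\begin{itemize}
\item[(i)] $\wp=t$, and $L$ is the simple representation of $\GL_2$ over $\bF$ with highest weight $(i,0)$, where $0\leq i\leq q-1$. The group $\GL_2(A[1/t])$ acts on it through $t\mapsto c_0$ for some $c_0\in\bF_q^\times$.
\item[(ii)] $\deg\wp=2$, and $L=\bF$ is the trivial representation.
\end{itemize}
Let $\rho$ be the representation of $\GL_2(A[1/\wp])$ obtained by twisting $L$ by a power of the leading coefficient of the determinant. Put $\Gamma_0=\GL_2(A)\cap I$. For a $K$-module, respectively an $I$-module $H$, define
\[
M(H)=C(\rho\otimes H)^{\GL_2(A)},\qquad\cM(H)=C(\rho\otimes H)^{\Gamma_0}.
\]
These functors are exact, and evaluation at $1\in K$ identifies $M(\Ind H)$ with $\cM(H)$. The matrix $\Pi=s^{-1}\diag(\wp,1)$ normalizes $\Gamma_0$. Acting through $\rho\otimes V$, it maps $\cM(\chi\otimes V)$ to $\cM(\chi^s\otimes V)$. Since $\xi_b=u_bs\Pi$, we have
\begin{equation}\label{EqnFactor}
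U=M(S)\circ\Pi\quad\text{on }\cM(\chi\otimes V).
\end{equation}

\begin{lem}\label{LemDim}
For every $\chi$, there is a linear form $\theta$ on $\cM(\chi)$ such that $\theta\circ U=\theta$ and $\dim\Ker\theta\leq1$.
\end{lem}
\begin{proof}
Let $\ell:L\to\bF$ be the coefficient of the lowest weight vector, and put $\theta(\mu)=\ell(\mu(D_{-1}))$. We have $\ell\circ\xi_b=\ell$, and the discs $\xi_b^{-1}D_{-1}$ partition $D_{-1}$. Hence $\theta\circ U=\theta$.

By Lemma \ref{LemExact}, an element $\mu$ is determined by the values $\mu(\gamma D_{-1})$ for $\gamma\in\GL_2(A)$. It suffices to let $\gamma$ represent the orbits on $\Gamma_0\backslash\GL_2(A)=\bP^1(\kappa)$ of the lower triangular subgroup of $\GL_2(\bF_q)$. The two orbits in $\bP^1(\bF_q)$ give the values $\mu(D_{-1})$ and $-\mu(D_0)=-\sum_{b\in\bF_q}u_b\mu(D_{-1})$. In case (ii) there is just one more orbit, which proves the assertion. In case (i) there is none. Then $\mu(D_{-1})$ determines $\mu$ and lies in a prescribed eigenspace of $\diag(\bF_q^\times,1)$. The characters of this group on $\Ker\ell$ are distinct, since $i\leq q-1$.
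\end{proof}

\begin{prop}\label{PropOpp}
Let $Z\subseteq\Ind\chi$ and $Z'\subseteq\Ind\chi^s$ be submodules such that $[Z]+[Z']=[\Ind\chi^s]$. Then $\Pi M(Z)\cap M(Z')=0$.
\end{prop}
\begin{proof}
By exactness and Lemma \ref{LemDim}, we have $\dim M(Z)+\dim M(Z')=\dim\cM(\chi)\leq2$. So we may assume that $M(Z)$ and $M(Z')$ are lines. Then $\theta\neq0$, and $Z,Z'$ are nonzero proper submodules.

Suppose $\chi\neq\chi^s$. The vectors of $\Ind\chi$ fixed by the unipotent radical of $B$ form a plane on which the torus acts by $\chi$ and $\chi^s$. One eigenline generates $\Ind\chi$ and the other generates $\Img S_\chi$. As $Z$ contains one of them, we get $Z\supseteq\Img S_\chi$, and by duality $Z'\subseteq\Ker S_\chi$. If $\chi=\chi^s$, then $\Ind\chi$ is the direct sum of the character $\Ker S_\chi$ and the twisted Steinberg module $\Img S_\chi$. Since $\Pi^2$ is a scalar, we may interchange $Z$ and $Z'$ if necessary and obtain the same inclusions.

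By (\ref{EqnFactor}), the line $M(Z)$ contains $U\cM(\chi)$, so $\theta$ is injective on it. If $\mu\in M(Z)$ and $\Pi\mu\in M(Z')$, then $U\mu=0$. Hence $\theta(\mu)=0$ and $\mu=0$.
\end{proof}

\section{Eigenforms from the Bethe equations}

\begin{prop}\label{PropBethe}
Let $e\geq1$ satisfy $2e<p$, and put $N=q-1+2e$. Suppose that at least $2e-1$ of $t_1,\ldots,t_N\in R$ are distinct. Let $w_1,\ldots,w_e\in R$ be distinct, different from the $t_i$, and a solution of (\ref{EqnBethe}). Put
\[
\phi_j=\sum_{i=1}^N\frac{\ep_i}{w_j-t_i},\qquad f=\phi_1\cdots\phi_e\in Y=Y(t_1,\ldots,t_N).
\]
Then there is a nonzero $\mu\in C(Y)^{\SL_2(A)}$ with $\mu(D_0)=f$, and it satisfies $T_P\mu=P(w_1)\cdots P(w_e)\mu$ for every monic $P\in A$.
\end{prop}
\begin{proof}
The matrix $((w_j-t_i)^{-2})$ has rank $e$, because a nonzero function $\sum_jc_j(w_j-x)^{-2}$ has at most $2e-2$ zeros in $R$. By Borchardt's identity \cite{Bor}, each of its maximal minors is the product of the determinant and the permanent of the corresponding submatrix of $((w_j-t_i)^{-1})$. These permanents are the coefficients of $f$. Thus $f\neq0$.

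The commutator $[E,\phi_j]$ sends $1$ to $\sum_i(w_j-t_i)^{-1}$, and for $l\neq j$ we have $[[E,\phi_j],\phi_l]=2(\phi_j-\phi_l)/(w_j-w_l)$. This gives the standard formula
\[
Ef=\sum_j\Big(\sum_i\frac1{w_j-t_i}-\sum_{l\neq j}\frac2{w_j-w_l}\Big)\prod_{l\neq j}\phi_l=0.
\]
Since $e<p$, we get $u(b)f=f$. Lemmas \ref{LemExact} and \ref{LemRational} show that $\mu$ exists and that $E^{(q-1)}sf=f$.

As $\eta\phi_j=w_j\phi_j-\ep$, we can write $\eta f=w_1\cdots w_ef+\ep f'$. Moreover, $E^{(q-1)}s\ep=-E^{(q-1)}Es=-qE^{(q)}s=0$. So (\ref{EqnTt}) and Lemma \ref{LemRational} (2) prove the assertion for $P=t$. By translation and multiplicativity, it holds for all $P$ which split over $\bF_q$.

For general $P$, we use the vanishing of power sums over $\bF_q$ (compare its use for traces in \cite{dV}). Multiplying $P$ by a linear factor which vanishes at no $w_j$, we may assume that $d=\deg P$ is even. Since $e<q-1$, (\ref{EqnRay}) gives $\mu(D_i)=0$ for $i\geq1$. A matrix of determinant $P$ preserves the bipartition of the tree. Hence the cosets contributing to $(T_P\mu)(D_0)$ are those containing a matrix $\delta$ with $\delta D_0=D_0$. Such a $\delta$ is unique modulo $B_0$, and can be normalized uniquely as $\delta=t^{d/2}+\delta'$, where the entries of $\delta'$ have degree less than $d/2$. Therefore
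\[
(T_P\mu)(D_0)=\sum_{\det(t^{d/2}+\delta')=P}(t^{d/2}+\delta')f.
\]
The summand is a polynomial of degree at most $N$ in the $2d$ coefficients of $\delta'$. So, for a polynomial $\beta$ in the $d$ lower coefficients of $P$,
\[
N+2\deg\beta<2d(q-1)\quad\Longrightarrow\quad\sum_P\beta(P)(T_P\mu)(D_0)=0.
\]
Write $P\mapsto(T_P\mu)(D_0)$ as a polynomial on $\bF_q^d$ with all exponents less than $q$. If $(a_i)$ is the exponent of a term of maximal total degree, then the sum above is nonzero for the monomial $\beta$ with exponent $(q-1-a_i)$. Thus the total degree is at most $N/2<q$.

Now substitute elementary symmetric functions of $d$ variables in the difference $(T_P\mu)(D_0)-\prod_jP(w_j)f$. The result has degree less than $q$ in each variable, and vanishes on $\bF_q^d$ by the split case. Hence the difference is identically zero.
\end{proof}

The equations (\ref{EqnBethe}) are invariant under affine substitutions, and $f$ is symmetric in any factors with equal $t_i$. Thus Lemma \ref{LemLevel} gives the following.

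\begin{cor}\label{CorBethe}
Write $t=\zeta+c\tau$ with $c\in\bF^\times$. In Proposition \ref{PropBethe}, suppose that $\prod_i(x-t_i)=(x-\tau)^nW_0(x)$, where $W_0\in\bF[x]$ and $\zeta+ca$ is a root of $\frn\wp$ for every root $a$ of $W_0$. Then $\sum_jv(\wp(\zeta+cw_j))$, if finite, is a slope of $U_\wp$ on $S_k(\Gamma_1(\frn\wp))$.
\end{cor}

\begin{rmk}\label{RmkSharp}
Let $q$ be odd, $\wp=t$ and $n=e=c=1$. For $W_0=x^{q-1}(x-1)$ the Bethe equation is $w^2=t$, and for $W_0=x(x-1)^{q-1}$ it is $w^2-2w+t=0$. Hence both $\frac12$ and $1=k-2$ are slopes on $S_3(\Gamma_1(t(t-1)))$.
\end{rmk}

\section{Eigenforms in characteristic two}

In this section we assume $p=2$.

\begin{lem}\label{LemWedge}
Let $N$ be odd, and suppose that $W=\prod_{i=1}^N(x-t_i)$ satisfies $W'(0)\neq0$. Let $X_1,\ldots,X_l\in R$ be distinct elements such that $\prod_j(x^2-X_j)$ divides $W'$. Put $e=\frac{N-1}2-l$, and define $\lambda$ by $\lambda^2=W'(0)/\prod_jX_j$. Then there is a linear map $\Xi_1:Y(X_1,\ldots,X_l)\to Y(t_1,\ldots,t_N)$ with the following properties.
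\begin{itemize}
\item[(a)] It sends degree $i$ to degree $e+2i$, and $u(b)\Xi_1=\Xi_1u(b^2)$.
\item[(b)] $u(b)\eta\Xi_1=Q_1(b)u(b^2)\eta$, where $Q_1$ is a polynomial of degree at most one.
\item[(c)] $Es\eta\Xi_1=\lambda\Xi_1s\eta$.
\item[(d)] $\Xi_1(1)$ is not divisible by $\ep_N$.
\end{itemize}
\end{lem}
\begin{proof}
The target is the exterior algebra of $L=\bigoplus_iR\ep_i$. Give $L$ the bilinear form for which the $\ep_i$ are orthonormal. Then $L=R\ep\perp L_0$, and the form is symplectic on $L_0$.

We first describe the action of $\SL_2$ in terms of any symplectic basis $(p_i,q_i)$ of $L_0$. The operator $\bar u(b)$ is multiplication by $\prod_i(1+b\ep_i)$. Apply repeatedly the identity $(1+y)(1+y')=(1+y+y')(1+yy')$ for $y,y'\in L$. It shows that this product is $(1+b\ep)\exp(b^2\Theta)$, where $\Theta=\sum_{i<j}\ep_i\ep_j$ and the exponential is formed with the canonical divided powers of the exterior algebra. Under $L\simeq L^\vee$, the element $\Theta$ is the alternating form $\langle y,y'\rangle+\langle y,\ep\rangle\langle y',\ep\rangle$, so that $\Theta=\sum_ip_iq_i$. Hence
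\[
\bar u(b)=(1+b\ep)\prod_i(1+b^2p_iq_i).
\]
Its adjoint $u(b)$ is given by the same formula with contractions in place of multiplications. Thus $\SL_2$ respects the decomposition
\begin{equation}\label{EqnTensor}
\textstyle\bigwedge L=\bigwedge(R\ep)\otimes\bigotimes_i\bigwedge(Rp_i+Rq_i).
\end{equation}
It acts on $R+R\ep$ by the standard representation, on $R+Rp_iq_i$ by its Frobenius twist, and trivially on $p_i$ and $q_i$.

Let $\eta_0$ be the composite of $\eta|_{L_0}$ with the orthogonal projection to $L_0$. It is self-adjoint. By Cramer's rule, its characteristic polynomial is $W(x)\langle\ep,(x-\eta)^{-1}\ep\rangle=W'(x)$, so it is invertible. Its generalized eigenspaces are mutually orthogonal symplectic spaces. Each has stable isotropic subspaces of all possible dimensions, as one sees by choosing an eigenvector $y$ and passing to $y^\perp/Ry$. So there is a stable isotropic subspace $L_1$ of dimension $e$ such that $L_1^\perp/L_1$ is an orthogonal sum of $l$ stable planes, on which $\eta_0$ has determinants $X_1,\ldots,X_l$. Then $\det(\eta_0|L_1)=\lambda$.

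Choose the symplectic basis so that $p_1,\ldots,p_e$ span $L_1$ and $p_{e+j},q_{e+j}$ lift a basis of the $j$-th plane. Define
\[
\Xi_1(\ep_J)=p_1\cdots p_e\prod_{j\in J}p_{e+j}q_{e+j}.
\]
The description of (\ref{EqnTensor}) gives (a) and $s\Xi_1=\ep\,\Xi_1s$. Property (d) holds because $\ep_N\notin L_0$. For $y\in L_0$ we can write $\eta y=\eta_0y+\beta(\eta_0y)\ep$ with a linear form $\beta$ on $L_0$. If $\partial$ is the contraction with $\beta$, this yields
\[
\eta\Xi_1=\lambda(1+\ep\partial)\Xi_1\eta.
\]
Since $\partial$ commutes with $u(b)$ on $\bigwedge L_0$, property (b) holds with $Q_1(b)=\lambda(1+(\ep+b)\partial)\Xi_1$. Finally, $Es$ kills $\ep\bigwedge L_0$, which gives (c).
\end{proof}

\begin{prop}\label{PropEven}
Let $q=2m\geq4$. Let $X_1,\ldots,X_{q-1}\in R$ be distinct, and suppose that their $m$-th elementary symmetric function $y$ is nonzero. Let $N$ be even, and suppose that $W=(x-y)\prod_{i=1}^N(x-t_i)$ satisfies
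\[
W'(0)\neq0,\qquad\prod_j(x^2-X_j)\mid W'.
\]
Then $\lambda=(W'(0)/\prod_jX_j)^{1/2}$ is an eigenvalue of $T_t$ on $C(Y)^{\SL_2(A)}$, where $Y=Y(t_1,\ldots,t_N)$.
\end{prop}
\begin{proof}
Let $Z=Y(y)$, with standard basis $e_1,e_2$. Define $\Xi_2:Z\to Y(X_1,\ldots,X_{q-1})$ by $\Xi_2e_1=1$ and $\Xi_2e_2=\sum_{|J|=m}\ep_J$. We have
\[
E^{(i)}\Xi_2e_2=\binom{m-1+i}{i}\sum_{|J|=m-i}\ep_J\qquad(0\leq i\leq m),
\]
and the binomial coefficient is odd exactly for $i=0,m$. Hence $u(b)\Xi_2=\Xi_2u(b^m)$. The coefficient of $b^m$ in $u(b)\eta\Xi_2e_2$ is $y$. Hence $u(b)\eta\Xi_2=Q_2(b)u(b^m)\eta$ with $\deg Q_2<m$. Evaluating at $e_1$ and $e_2$, we also find $E^{(m-1)}s\eta\Xi_2=\Xi_2s\eta$.

Take $\Xi_1$ from Lemma \ref{LemWedge} for the points $t_1,\ldots,t_N,y$, and put $\Xi=\Xi_1\Xi_2:Z\to Y\otimes Z$. Since $E^{(q-1)}=E^{(q-2)}E$, we obtain
\begin{equation}\label{EqnXi}
u(b)\Xi=\Xi u(b^q),\quad u(b)\eta\Xi=Q(b)u(b^q)\eta,\quad E^{(q-1)}s\eta\Xi=\lambda\Xi s\eta,
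\end{equation}
where $Q(b)=Q_1(b)Q_2(b^2)$ has degree less than $q$.

Let $\SL_2$ act on $\Hom(Z,Y\otimes Z)$, using the $q$-th power Frobenius twist on the source. As $\Xi e_1$ and $\Xi e_2$ have weights $2q-1$ and $-1$, the element $\Xi$ has weight $q-1$. By (\ref{EqnXi}), part (1) of Lemma \ref{LemRational} applies to $\Xi$, and part (2) applies to $\eta\Xi\eta^{-1}$ and gives
\[
\sum_{b\in\bF_q}u_b(1-s)\cdot(\eta\Xi\eta^{-1})=\lambda\Xi.
\]
The partial trace $\Hom(Z,Y\otimes Z)\to Y$ is equivariant for $\SL_2(\bF_q)$. If $f$ is the partial trace of $\Xi$, then that of $\eta\Xi\eta^{-1}$ is $\eta f$. By Lemma \ref{LemExact} and (\ref{EqnTt}), the vector $f$ defines an invariant measure $\mu$ with $T_t\mu=\lambda\mu$.

Finally, $f$ is the sum of the $e_1$-component of $\Xi e_1$ and the $e_2$-component of $\Xi e_2$. They have different degrees, and the former is nonzero by (d). Hence $\mu\neq0$.
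\end{proof}

\section{Proof of the main theorems}

\begin{thm}\label{ThmTwo}
If $\frn\wp$ has at most two distinct roots, then the finite slopes of $U_\wp$ on $S_k(\Gamma_1(\frn\wp))$ lie in $\frac12\bZ\cap[0,k-2]$.
\end{thm}
\begin{proof}
After a translation of $t$, either $\wp=t$ and $\frn$ is a power of $t-c_0$ with $c_0\in\bF_q^\times$, or $\deg\wp=2$ and $\frn=1$. Let $H$ be the space of $\bF$-valued functions on the primitive row vectors over $A/\frn A$. Evaluation at $(0,1)$ identifies $C(H\otimes V_n)^{\Gamma_1(\wp)}$ with $C(V_n)^{\Gamma_1(\frn\wp)}$, compatibly with $U$. Decompose this space under $\Gamma_0/\Gamma_1(\wp)\simeq\kappa^\times\times\bF_q^\times$, and pass to Jordan--H\"older factors of $H$ and $V_n$. When $\frn\neq1$, the kernel of $\GL_2(A/\frn A)\to\GL_2(\bF_q)$ is a $p$-group. So in all cases the factors of $H$ are determinant twists of the representations $L$ of \S\ref{SecHodge}. Such a twist changes $\rho$ within the allowed class and multiplies $U$ by an element of $\bF^\times$. It is therefore enough to treat $U$ on $\cM(\psi\otimes\Lambda)=M(\cY)$.

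Since $\Pi v_j\in\bF_p^\times\wp^jv_{n-j}$, the map $\pi=\varpi^{-n}\Pi$ is an isomorphism $M(\cY)\to M(\cX)$. Modulo $\varpi$, it is the direct sum of the maps $\Pi:\cM(\psi\chi_j)\to\cM((\psi\chi_j)^s)$, up to nonzero scalars. By (\ref{EqnFactor}) we have $U=M(\varphi)\pi$. Hence
\[
\Img_cU=M(\Img_c\varphi),\qquad\pi(\Ker_cU)=M(\Ker_c\varphi).
\]
Propositions \ref{PropSym} and \ref{PropOpp} give $\Img_cU\cap\Ker_cU=0$ for all $c$. Moreover, $\Img_cU$ is constant for $c\geq2n$, so the nonzero elementary divisors of $U$ divide $\varpi^{2n}$. The theorem follows from Lemma \ref{LemNH}.
\end{proof}

In the remaining proofs, we construct a solution in a finite extension of $\bF((z))$, together with a nonzero element $\tau$ of positive order. This field is finite over $\bF((\tau))$. So it embeds in $R$ in such a way that $t=\zeta+c\tau$, for any given $c\in\bF^\times$.

\begin{thm}\label{ThmThree}
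Under the assumptions of Theorem \ref{ThmA} (2), the operator $U_\wp$ has the slope $2$ on $S_3(\Gamma_1(\frn\wp))$.
\end{thm}
\begin{proof}
Put $a_i=\zeta_i-\zeta$, and let $m\in\{2,\ldots,p-1\}$ represent $a_1/(a_1-a_2)$. The polynomial $W_0=x(x-a_1)^m(x-a_2)^{q+1-m}$ satisfies
\[
\varrho:=\frac{W_0'}{W_0}=\frac1x+\frac{x}{(x-a_1)(x-a_2)},\qquad x-\frac1\varrho=\frac{x^3}{a_1a_2}+O(x^4).
\]
Since $p\neq3$, the last series is the cube of a uniformizer of $\bF[[x]]$. Let $\omega$ be a primitive cube root of unity. Then this series takes the same value at $w_1=z$ and at some $w_2=\omega z+O(z^2)$. Put $\delta=w_1-w_2$ and $\varrho_j=\varrho(w_j)$, so that $\delta\varrho_1\varrho_2=\varrho_2-\varrho_1$. The elements $2-\delta\varrho_1$ and $2+\delta\varrho_2$ are units of $\bF[[z]]$ whose sum equals their product. Hence
\[
\tau:=w_1-\frac{\delta}{2-\delta\varrho_1}=w_2+\frac{\delta}{2+\delta\varrho_2}=\frac{2\omega}{1+\omega}z+O(z^2).
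\]
The first two expressions for $\tau$ are the equations (\ref{EqnBethe}) for $(x-\tau)W_0$ with $e=2$. As $w_1$, $w_2$ and $\tau$ all have order one, Corollary \ref{CorBethe} with $c=1$ gives the slope $2$.
\end{proof}

\begin{thm}\label{ThmEven}
Let $q\geq4$ be even. Every positive rational number $\alpha$ is a slope of $U_t$ on $S_3(\Gamma_1(\frn t))$ for some $\frn$ prime to $t$.
\end{thm}
\begin{proof}
Write $q=2m$ and $\alpha=a/(2b)$ with integers $a,b\geq2$, and put $h=a+b$. Let $c_1,\ldots,c_{q-1}$ be the elements of $\bF_q^\times$. For variables $z,\tau,\sigma$, put
\[
y=\tau+\sigma,\qquad X_1=c_1+z,\qquad X_j=c_j\quad(j\geq3).
\]
The $m$-th elementary symmetric function vanishes at $(c_j)_j$, and its $j$-th partial derivative there is $c_j^{m-1}$. So there is a unique series
\[
X_2=c_2+c_2^{1-m}(y+c_1^{m-1}z)+\cdots\in\bF[[z,y]]
\]
for which this function takes the value $y$ at $(X_j)_j$. Given $g_j\in\bF[[X-c_j]]$, consider the equations
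\begin{equation}\label{EqnEven}
\sigma=g_j(X_j)(X_j+\tau y)\qquad(j=1,2).
\end{equation}

Fix $\beta\in\bF\setminus\{0,1\}$. On the curve $\tau=z^b$, $\sigma=\beta z^a$, both $X_1-c_1$ and $X_2-c_2$ are uniformizers of $\bF[[z]]$. Hence there are unique series $g_1^*,g_2^*$ for which this curve solves (\ref{EqnEven}). They vanish to order exactly $a$. By interpolation, choose $P_0,P_1\in\bF[X]$, with $P_1$ monic and $\deg P_1\geq\deg P_0$, such that
\begin{itemize}
\item $P_0(c_j)\neq0$ and $P_1/P_0\equiv g_j^*\bmod(X-c_j)^{ah}$ for $j=1,2$,
\item $P_0(c_j)=P_1(c_j)=0$ for $j\geq3$,
\item $P_0(0)=1$ and $P_1(0)=0$.
\end{itemize}

Now take for $g_j$ the expansion of $P_1/P_0$ at $c_j$. The first equation of (\ref{EqnEven}) determines $\sigma\in z^a\bF[[z,\tau]]$, and $\sigma(z,z^b)\equiv\beta z^a\bmod z^{ah}$. The second becomes $\Psi(z,\tau)=0$, where $\Psi(0,\tau)$ has order $a$ and $\Psi(z,z^b)\equiv0\bmod z^{ah}$. By Weierstrass preparation, $\Psi$ is a unit times a distinguished polynomial of degree $a$ in $\tau$. Thus it has a root $\tau$ in a finite extension of $\bF((z))$ such that $\tau-z^b$ has order at least $h$. For this root, $\tau$ has order $b$, the element $\sigma$ has order $a$, and $y\neq0$. We identify $\tau$ with $t$.

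Put $W_0=P_0(x^2)+xP_1(x^2)$, which is monic of odd degree, and let $\frn$ be the product of the minimal polynomials of its roots over $\bF_q$. It is prime to $t$. The derivative of $W=(x-y)(x-t)W_0$ is
\[
W'=\sigma P_0(x^2)+(x^2+ty)P_1(x^2).
\]
It is divisible by $\prod_j(x^2-X_j)$, and $W'(0)=\sigma$. Proposition \ref{PropEven} and Lemma \ref{LemLevel} give the slope $v(\sigma)/2=\alpha$.
\end{proof}

\begin{thm}\label{ThmLarge}
Let $k\geq3$, let $\alpha>0$ be rational, and let $p$ be sufficiently large in terms of $k$ and $\alpha$. If $\frn\wp$ vanishes on $\zeta+\bF_pc$ with $c\in\bF^\times$, then $\alpha$ is a slope of $U_\wp$ on $S_k(\Gamma_1(\frn\wp))$.
\end{thm}
\begin{proof}
Put $d=n+1$ and $e=d+2$. Fix an integer $b\geq2$ such that $\alpha b$ is an integer at least $4$, and put $h=\alpha b+b$. We assume $p>\max(dh,2e)$. Let $c_1=1$ and choose $c_2\in\bF_p^\times$ with $c_2^n\neq1$. Let $\nu\in\{0,1,2\}$ be the number of $j$ with $\wp(\zeta+cc_j)=0$, and put $a=\alpha b-\nu\geq2$. We look for a solution of (\ref{EqnBethe}) with $d$ roots near $0$ and one root near each $c_j$.

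\emph{The equations.} Let $\frm$ be the maximal ideal of $\bF_p[[\tau,\gamma,\beta_1,\ldots,\beta_n,z_1,z_2]]$. Put
\[
y=x-\tau,\quad Q=1+\beta_1y+\cdots+\beta_ny^n,\quad g(x)=y^d+\gamma Q,\quad w_j=c_j+z_j\ \ (j=1,2).
\]
Given $r_0,r_1,r_2\in\bF_p[[x]]$, let $\varrho=r_0(x)-\sum_{j=1}^22/(x-w_j)$. Define $\Phi_0,\ldots,\Phi_n$ by the Weierstrass division
\[
yQ''-nQ'+\varrho\,(dQ-yQ')\equiv\sum_{i=0}^n\Phi_iy^i\bmod g,
\]
and put
\[
\Psi_j=r_j(z_j)+\frac{n}{w_j-\tau}-\frac{2g'(w_j)}{g(w_j)}-\frac2{w_j-w_{3-j}}\qquad(j=1,2).
\]
Note the identities
\[
yg''-ng'=\gamma(yQ''-nQ'),\qquad yg'\equiv-\gamma(dQ-yQ')\bmod g.
\]
Suppose that $W_0$ does not vanish at $0,c_1,c_2$, and that $r_0,r_1,r_2$ are the expansions of $W_0'/W_0$ at these points. Take a common zero of the $\Phi_i$ and $\Psi_j$ with coordinates in $z\bF_p[[z]]$ and $\gamma\neq0$. By the second identity, the roots of $g$ are simple and different from $\tau$. By both identities, $g''/g'=n/y+\varrho$ at these roots. Hence the roots of $g$, together with $w_1$ and $w_2$, solve (\ref{EqnBethe}) for $(x-\tau)^nW_0$.

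\emph{A formal solution.} First take $r_0=r_0^*:=\sum_j2/(x-c_j)$. Modulo $\frm^2$ we have $\varrho\equiv-2\sum_jz_j(x-c_j)^{-2}$ and $g(0)\equiv\gamma$. With $\beta_{n+1}=0$, it follows that
\begin{equation}\label{EqnLinPhi}
\Phi_i\equiv(i+1)\big((i-n)\beta_{i+1}-2d(z_1+c_2^{-i-2}z_2)\big)\bmod\frm^2.
\end{equation}
By the implicit function theorem, the system
\[
z_1=z,\qquad\tau=z^b,\qquad g(0)=(-1)^nz^a,\qquad\Phi_0=\cdots=\Phi_n=0
\]
has a unique solution in $z\bF_p[[z]]$. Along it, $\gamma=O(z^2)$ and $z_2=-c_2^{n+2}z+O(z^2)$. As $z_1$ and $z_2$ are uniformizers, there are unique series $r_1=r_1^*$ and $r_2=r_2^*$ for which $\Psi_1$ and $\Psi_2$ also vanish on this solution. For this choice,
\begin{equation}\label{EqnLinPsi}
\Psi_j\equiv-(n+2)c_j^{-2}\tau+2dc_j^{-n-2}\gamma+\ell_j(z_1,z_2)\bmod\frm^2
\end{equation}
with a linear form $\ell_j$. Since $\tau$ and $\gamma$ are $O(z^2)$, the form $\ell_j$ vanishes at $(1,-c_2^{n+2})$. So it is a multiple of the linear part of $\Phi_n$. As $c_2^n\neq1$, we see from (\ref{EqnLinPhi}) and (\ref{EqnLinPsi}) that the Jacobian matrix of $(\Phi_i,\Psi_j)$ with respect to the variables other than $z_1$ is invertible at the origin.

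\emph{The choice of $W_0$.} Put $\mathfrak{a}=(x(x-c_1)(x-c_2))^{dh+1}$ and $D=\deg\mathfrak{a}$. Since $p>dh$, truncating $\exp\int r_j^*$ gives a class in $(\bF_p[x]/\mathfrak{a})^\times$ whose logarithmic derivative has the expansions $r_0^*,r_1^*,r_2^*$ modulo $x^{dh}$. We claim that this class contains a monic polynomial $W_0$ of degree $q-1+2e-n$ which splits over $\bF_p$ and has at least $2e$ distinct roots.

Fix $2e$ distinct monic linear factors prime to $\mathfrak{a}$. It remains to write a given unit class as a product of $l=q-1-n$ monic linear factors. For a nontrivial Dirichlet character $\chi$ modulo $\mathfrak{a}$, Weil's bound gives $|\sum_{a'\in\bF_p}\chi(x-a')|\leq D\sqrt p$ \cite[Chapter 4]{Ros}. By orthogonality, such a product exists if
\[
(p-3)^l>p^D(D\sqrt p)^l.
\]
Here $D$ depends only on $k$ and $\alpha$, while $l\geq p-1-n$. So the claim holds for all large $p$.

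\emph{An exact solution.} Replace the $r_j^*$ by the expansions of $W_0'/W_0$. The remainder of $x^{dh}$ modulo $g$ has coefficients in $\frm^h$, so the $\Phi_i$ and $\Psi_j$ change only by elements of $\frm^h$. By Hensel's lemma, they have a common zero with $z_1=z$ which is congruent to the formal solution modulo $z^h$. For this zero, $\tau$ has order $b$, the element $g(0)$ has order $a$, and each $z_j$ has order one. Also $\gamma\neq0$, for otherwise $g(0)=(-\tau)^d$, which would give $z^a+z^{bd}\equiv0\bmod z^h$.

Corollary \ref{CorBethe} now applies. The roots of $g$ contribute $v(g(0))=a/b$ to the slope, and $w_1,w_2$ contribute $\nu/b$. The total is $\alpha$.
\end{proof}

\end{document}
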